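\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\fre}{\mathfrak{e}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Stokes matrices by polynomial division]{Stokes matrices for confluent hypergeometric equations by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hien's formulae for the Stokes matrices of a non-resonant confluent hypergeometric equation. It uses the local exponents, the classical definition of the Stokes matrices and one determinant. The companion form and the Jordan form come from two bases of the same ring $\C[X]/(\chi_B)$, and repeated exponents need no separate treatment. The argument extends to every order of ramification, where all Stokes multipliers are read off from one division of polynomials.
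\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Confluent hypergeometric equations are among the few equations with an irregular singularity whose Stokes phenomenon is known in closed form. Following Katz \cite{Katz}, we write the operator as
\[
\Hyp=\rho\prod_{i=1}^n(z\partial_z-\alpha_i)-z\prod_{j=1}^m(z\partial_z-\beta_j),
\]
where $\alpha_i,\beta_j\in\C$, $\rho\in\C^\times$ and $d:=n-m\ge1$. It is regular singular at $0$, and irregular at $\infty$ with ramification of order $d$. Put
\begin{align*}
\chi_A(X)&=\prod_{i=1}^n(X-e^{-2\pi \mathrm{i}\alpha_i})=X^n+A_1X^{n-1}+\dots+A_n,\\
\chi_B(X)&=\prod_{j=1}^m(X-e^{-2\pi \mathrm{i}\beta_j})=X^m+B_1X^{m-1}+\dots+B_m,
\end{align*}
and $\mu=-\chi_A(0)/\chi_B(0)$. If $d=1$, then $\mu=e^{2\pi \mathrm{i}\lambda}$ with $\lambda=1-\sum\alpha_i+\sum\beta_j$. The parameters are \emph{non-resonant} if no $\alpha_i-\beta_j$ is an integer, that is, if $\chi_A$ and $\chi_B$ are coprime.

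A.~Duval and C.~Mitschi \cite{DM} computed the Stokes matrices at infinity from explicit solutions, assuming that the $\beta_j$ are distinct modulo $\Z$. M.~Hien \cite{Hien} dropped this assumption for non-resonant parameters. His main result consists of the following two presentations of the pair $(S_+,S_-)$ of Stokes matrices, whose definition is recalled in section~\ref{sec:stokes}. (For $n=1$, only the lower right entries are present.)

\begin{theorem}[{\cite[\S5.1]{Hien}}]\label{thm:companion}
Suppose that $d=1$ and that the parameters are non-resonant. Let $C_B$ be the companion matrix of $\chi_B$, with ones on the subdiagonal and last column $-{}^t(B_{n-1},\dots,B_1)$. Then the Stokes matrices are represented by
\[
S_+=\begin{pmatrix}1_{n-1}&x\\0&1\end{pmatrix},\qquad
S_-=\begin{pmatrix}C_B&0\\y&\mu\end{pmatrix}.
\]
Here $y=\big((-1)^ne^{2\pi \mathrm{i}\sum\beta_j},0,\dots,0\big)$ and $x={}^t(x_{n-1},\dots,x_1)$, where
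\[
x_j=A_{j+1}-B_{j+1}-(A_1-B_1)B_j,\qquad B_n:=0.
\]
\end{theorem}

\begin{theorem}[{\cite[\S5.2]{Hien}}]\label{thm:jordan}
Under the same assumptions, write $\chi_B=\prod_{j=1}^q(X-\lambda_j)^{\kappa_j}$ with distinct $\lambda_j$. Let $J$ be the upper triangular Jordan matrix with one block of size $\kappa_j$ for each $\lambda_j$, and let $\fre=(1,0,\dots,0\mid\dots\mid1,0,\dots,0)$ be divided accordingly. Then the Stokes matrices are represented by
\[
S_+=\begin{pmatrix}1_{n-1}&\mu^{-1}v\\0&1\end{pmatrix},\qquad
S_-=\begin{pmatrix}J&0\\0&\mu\end{pmatrix}\begin{pmatrix}1_{n-1}&0\\ \fre&1\end{pmatrix}.
\]
The first factor of $S_-$ is the formal monodromy, and the $j$-th block of $v$ is
\[
{}^t\Big(\frac{F_j^{(\kappa_j-1)}(\lambda_j)}{(\kappa_j-1)!},\dots,F_j'(\lambda_j),F_j(\lambda_j)\Big),
\qquad F_j=\frac{\chi_A}{X}\cdot\frac{(X-\lambda_j)^{\kappa_j}}{\chi_B}.
\]
\end{theorem}

The proof in \cite{Hien} uses a theorem of Katz to write the equation as the Fourier transform of a regular singular one. It determines the perverse sheaf of the latter by means of Levelt's lemma, and then applies the main theorem of \cite{DHMS}, which rests on enhanced ind-sheaves. The Jordan form takes a further computation with confluent Vandermonde matrices. More recently, M.~Coulomb \cite{Coulomb} has treated repeated parameters through explicit asymptotic expansions.

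We use none of these tools, nor the additional hypothesis $\alpha_i\notin\Z$ of \cite{Hien}. Our starting point is the \emph{monodromy identity}: the product $S_+^{-1}S_-$ is the monodromy around $0$, so its characteristic polynomial is $\chi_A$. The idea of recovering hypergeometric Stokes matrices from this identity is taken from J.~A.~Cruz Morales and M.~van der Put \cite{CMvdP} and from van der Put \cite{vdP}, which is the work closest to ours; see also \cite{HJ} for Kloosterman connections. Van der Put shows that the identity determines the Stokes matrices of an irreducible equation if the $\beta_j$ are distinct modulo $\Z$, by normalizing them in an eigenbasis of the formal monodromy. For repeated exponents there is no such basis. We observe that the identity itself, read modulo $\chi_B$, identifies the regular part of the formal solution space with $\C[X]/(\chi_B)$. Theorem~\ref{thm:companion} then amounts to dividing $\chi_A$ by $\chi_B$, and Theorem~\ref{thm:jordan} to expanding $\chi_A/(X\chi_B)$ in partial fractions. The linear algebra involved (Lemma~\ref{lem:model}) is familiar from the realization theory of linear systems \cite{Kalman,Fuhrmann}.

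Sections~\ref{sec:systems} and~\ref{sec:stokes} recall classical facts, and section~\ref{sec:unramified} proves both theorems. In section~\ref{sec:ramified} we compute the Stokes matrices for every $d$ (Theorem~\ref{thm:ramified}). We assume only non-resonance, whereas \cite[\S7]{Hien} also requires that $d\alpha_i\notin\Z$ and that the equation is not Kummer induced. For $d\ge2$ we present the pair $(S_+,S_-)$ through its explicit Stokes factors, instead of through a quiver as is done there.

\section{Confluent hypergeometric equations}\label{sec:systems}

Let $V$ be the space of solutions of $\Hyp(f)=0$ on the universal cover of $\C^\times$, and let $(Tf)(z)=f(e^{-2\pi \mathrm{i}}z)$ be the monodromy. The same substitution defines the formal monodromy $\hT$ on the space $\hV$ of formal solutions at infinity. Both spaces have dimension $n$. We put
\[
t=d\,(z/\rho)^{1/d},\qquad \delta=2\pi/d,\qquad \zeta=e^{\mathrm{i}\delta},
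\]
so that the substitution lowers $\arg t$ by $\delta$. The following is well known.

\begin{lemma}\label{lem:local}
The characteristic polynomial of $T$ is $\chi_A$. Moreover,
\[
\hV=W\oplus\C e_0\oplus\dots\oplus\C e_{d-1},
\]
where $W$ consists of the formal solutions without exponential factor, and $M:=\hT|_W$ has characteristic polynomial $\chi_B$. For $k\in\Z$, the formal solution $e_k:=\hT^ke_0$ has exponential factor $\exp(\zeta^{-k}t)$, and $e_{k+d}=\mu e_k$.
\end{lemma}

\begin{proof}
On $z^\gamma\C[\log z]$ the operator $\prod(z\partial_z-\alpha_i)$ is surjective, with kernel of dimension $\#\{i:\alpha_i=\gamma\}$. When this number is zero, it preserves the degree in $\log z$. We can therefore solve term by term in ascending powers of $z$, and obtain for each class $\gamma+\Z$ as many independent solutions as there are $\alpha_i$ in that class. They converge because $0$ is regular singular, and $T-e^{-2\pi \mathrm{i}\gamma}$ is nilpotent on them. This proves the first claim. The same recursion in descending powers, with $\prod(z\partial_z-\beta_j)$ as leading operator, gives $W$ and the claim on $M$. Finally,
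\[
\Hyp(e^tt^a)=\rho\,d^{1-n}e^tt^{a+n-1}\big(a-\sigma+O(t^{-1})\big),\qquad
\sigma=\sum\alpha_i-\sum\beta_j-\tfrac{n+m-1}{2}.
\]
Hence there is a formal solution $e_0\in e^tt^\sigma(1+t^{-1}\C[[t^{-1}]])$, and $\hT^de_0=e^{-2\pi \mathrm{i}\sigma}e_0=\mu e_0$. The $m+d$ solutions found are independent, so they span $\hV$.
\end{proof}

\section{Stokes matrices}\label{sec:stokes}

\subsection{Definition}
Let $\hV_c$ be the summand of $\hV$ with exponential factor $e^{ct}$, where $c=0$ or $c^d=1$. A direction $\vartheta\in\R$ is \emph{singular} if $(c-c')e^{\mathrm{i}\vartheta}\in\R_{>0}$ for two such values $c,c'$. The definition of the Stokes matrices rests on the following classical theorem, which holds for any equation whose exponential factors have the form $e^{ct}$ (see \cite[Chapters 7 and 8]{vdPS}).

\smallskip
\emph{For non-singular $\vartheta$ there is a unique isomorphism $\Sigma_\vartheta:\hV\to V$ such that, for every $c$ and every $g\in\hV_c$, the solution $\Sigma_\vartheta g$ is asymptotic to $g$ on a sector containing $|\arg t-\vartheta|\le\pi/2$. It is constant between consecutive singular directions. If $\Sigma_{\vartheta-}$ and $\Sigma_{\vartheta+}$ denote its values just before and after $\vartheta$, then the Stokes factor $\St_\vartheta:=\Sigma_{\vartheta+}^{-1}\Sigma_{\vartheta-}$ satisfies}
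\begin{equation}\label{eq:shape}
(\St_\vartheta-1)\hV_c\subset\bigoplus_{c':\ (c-c')e^{\mathrm{i}\vartheta}>0}\hV_{c'}.
\end{equation}

Uniqueness implies
\begin{equation}\label{eq:equiv}
T\Sigma_\vartheta=\Sigma_{\vartheta+\delta}\hT,\qquad \St_{\vartheta+\delta}=\hT\St_\vartheta\hT^{-1}.
\end{equation}
Fix $\varepsilon$ such that $\varepsilon\pm\pi/2$ are non-singular, and cut the $t$-plane into two halves along the line $e^{\mathrm{i}\varepsilon}\R$. The \emph{Stokes matrices} of the equation, pulled back to the $t$-plane, are the transition maps from the lower to the upper half across the rays $\arg t=\varepsilon$ and $\arg t=\varepsilon+\pi$:
\begin{equation}\label{eq:def}
S_+=\Sigma_{\varepsilon+\pi/2}^{-1}\,\Sigma_{\varepsilon-\pi/2},\qquad
S_-=\Sigma_{\varepsilon+\pi/2}^{-1}\,T^d\,\Sigma_{\varepsilon-\pi/2}.
\end{equation}
In particular, $S_+^{-1}S_-$ is conjugate to $T^d$. By \eqref{eq:equiv},
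\begin{equation}\label{eq:product}
S_+=\prod_{|\vartheta-\varepsilon|<\pi/2}\St_\vartheta,\qquad
S_-=\Big(\prod_{|\vartheta-\varepsilon-\pi|<\pi/2}\St_\vartheta\Big)^{-1}\hT^d,
\end{equation}
where larger directions stand to the left.

\subsection{Choices}
For $d=1$ we take $\varepsilon=0$. This is the convention of \cite{Hien}: the half-planes called $H_{\mathfrak a}$ and $H_{-\mathfrak a}$ there are $\operatorname{Im}t\le0$ and $\operatorname{Im}t\ge0$, and $S_+$ belongs to the ray $t>0$. For $d\ge2$, the half-planes of \cite{Hien} correspond to a small $\varepsilon>0$. The pair $(S_+,S_-)$ is considered up to $S_\pm\mapsto DS_\pm D'$ with invertible block diagonal $D,D'$. We may therefore write it in any basis of $W$, completed by $e_0,\dots,e_{d-1}$.

\section{The Stokes matrices in the unramified case}\label{sec:unramified}

Let $R=\C[X]/(\chi_B)$. We represent its elements by polynomials of degree less than $m$, and write $\ell:R\to\C$ for the coefficient of $X^{m-1}$. Since $\chi_B(0)\ne0$, the class of $X$ is a unit of $R$.

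\begin{lemma}\label{lem:model}
For a linear form $y$ on $W$ and $w\in W$, put
\[
\varphi(w)=y\adj(X-M)\,w=\chi_B\cdot y\,(X-M)^{-1}w .
\]
This is a polynomial of degree less than $m$. If $\varphi(x)$ is coprime to $\chi_B$ for some $x\in W$, then $\varphi:W\to R$ is an isomorphism which turns $M$ into multiplication by $X$, and $y$ into $\ell$.
\end{lemma}

\begin{proof}
The adjugate $\adj(X-M)$ has leading term $X^{m-1}\cdot\mathrm{id}$, so $\ell(\varphi(w))=y(w)$. From $\adj(X-M)(X-M)=\chi_B\cdot\mathrm{id}$ we get $\varphi(Mw)=X\varphi(w)$ in $R$. The image of $\varphi$ is therefore an ideal, and it contains the unit $\varphi(x)$. So $\varphi$ is onto, and $\dim W=\dim R$.
\end{proof}

Now let $d=1$. Then \eqref{eq:product} reads $S_+=\St_0$ and $S_-=\St_\pi^{-1}\hT$. By \eqref{eq:shape}, these maps have the form
\[
S_+=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
S_-=\begin{pmatrix}M&0\\y&\mu\end{pmatrix}
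\]
on $W\oplus\C e_0$, with $x\in W$ and a linear form $y$ on $W$. Since $S_+^{-1}S_-$ is conjugate to $T$ and $\det S_+=1$, we have
\begin{equation}\label{eq:key}
\chi_A=\det(XS_+-S_-)=\det\begin{pmatrix}X-M&Xx\\-y&X-\mu\end{pmatrix}
=(X-\mu)\chi_B+X\varphi(x).
\end{equation}
By non-resonance $\varphi(x)$ is coprime to $\chi_B$, and Lemma~\ref{lem:model} applies. It remains to choose a basis.

\subsection{The companion form}

\begin{proof}[Proof of Theorem~\ref{thm:companion}]
Identify $W$ with $R$ by $w\mapsto X\varphi(w)$, and use the basis $1,X,\dots,X^{m-1}$. Then $M$ becomes $C_B$. By \eqref{eq:key}, the vector $x$ becomes the remainder of $\chi_A$ modulo $\chi_B$, which is
\[
\chi_A-(X+A_1-B_1)\chi_B=\sum_{j=1}^{n-1}x_jX^{n-1-j}.
\]
The form $y$ becomes $p\mapsto\ell(X^{-1}p)$. It vanishes on $X,\dots,X^{m-1}$. Since $X^{-1}=-(X^{m-1}+B_1X^{m-2}+\cdots)/B_m$ in $R$, its value at $1$ is $-1/B_m=(-1)^ne^{2\pi \mathrm{i}\sum\beta_j}$.
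\end{proof}

\subsection{The Jordan form}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Identify $W$ with $R$ by $w\mapsto\mu^{-1}\varphi(w)$, and use the basis
\[
p_{j,k}=\chi_B/(X-\lambda_j)^k,\qquad 1\le j\le q,\quad 1\le k\le\kappa_j.
\]
The coordinates of $p\in R$ are then the coefficients in the partial fraction expansion of $p/\chi_B$. We have $Xp_{j,k}=\lambda_jp_{j,k}+p_{j,k-1}$, where $p_{j,0}=\chi_B$ is zero in $R$, so $M$ becomes $J$. As $p_{j,k}$ is monic of degree $m-k$, the form $y$ becomes $\mu\ell=\mu\fre$. The vector $x$ becomes $\mu^{-1}\varphi(x)$, and by \eqref{eq:key}
\[
\frac{\varphi(x)}{\chi_B}=\frac{\chi_A}{X\chi_B}-1+\frac{\mu}{X}.
\]
The last two terms are holomorphic at $\lambda_j\neq0$. So the coefficient of $(X-\lambda_j)^{-k}$ is the Taylor coefficient of order $\kappa_j-k$ of $F_j$ at $\lambda_j$.
\end{proof}

\begin{remark}
The uniqueness of this normal form, also proved in \cite{Hien}, follows as well. The characteristic polynomial of $S_+^{-1}S_-$ depends only on the class of the pair. Hence any representative of the shape in Theorem~\ref{thm:jordan} satisfies \eqref{eq:key}. This determines $\fre(X-J)^{-1}v=\sum v_{j,k}(X-\lambda_j)^{-k}$, and therefore $v$.
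\end{remark}

\section{The ramified case}\label{sec:ramified}

\subsection{The Stokes matrices}
Let $d\ge1$ be arbitrary, and put $h=\lfloor d/2\rfloor+1$, so that $1\le h\le d$. Since $X$ is a unit of $R$, there are unique polynomials $r$ and $s=\sum s_kX^k$ with
\begin{equation}\label{eq:division}
\mu^{-1}\chi_A=s\,\chi_B+X^hr,\qquad \deg r<m.
\end{equation}

\begin{theorem}\label{thm:ramified}
Suppose that the parameters are non-resonant. Then $W$ can be identified with $R$ so that $M$ is multiplication by $X$ and, for every $\vartheta\in\R$, the map $\St_\vartheta-1$ is the sum of those maps in the following list whose direction equals $\vartheta$:
\[
\begin{array}{l|l|l}
\text{summands}&\text{map}&\text{direction}\\ \hline
\C e_j\to\C e_{j+k}&e_j\mapsto s_k\,e_{j+k}&j\delta+k\pi/d-\pi/2\\
\C e_j\to W&e_j\mapsto M^jr&j\delta\\
W\to\C e_{j+h}&w\mapsto-\ell(M^{-j-1}w)\,e_{j+h}&(j+h)\delta-\pi
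\end{array}
\]
Here $j\in\Z$ and $1\le k\le d-1$, and each map is zero on the other summands of $\hV$. The Stokes matrices are the products \eqref{eq:product} of these factors, with $\hT^d=\operatorname{diag}(M^d,\mu,\dots,\mu)$.
\end{theorem}

We avoid multiplying the factors by expressing the jumps of $\Sigma_\vartheta$ through the rotations of one subdominant solution. The use of such rotations is classical; see \cite{Sibuya,DM}.

\begin{proof}
\emph{The shape of the factors.} For $1\le k\le d-1$ put $\vartheta_k=k\pi/d-\pi/2$, so that $1-\zeta^{-k}=2\sin(k\pi/d)\,e^{-\mathrm{i}\vartheta_k}$. By \eqref{eq:shape}, the map $\St_\vartheta-1$ can have a component $\C e_0\to\C e_k$ only for $\vartheta\equiv\vartheta_k$, a component $\C e_0\to W$ only for $\vartheta\equiv0$, and a component $W\to\C e_h$ only for $\vartheta\equiv h\delta-\pi$, all modulo $2\pi$. By \eqref{eq:equiv}, the list is therefore correct if $s_k$, $r$ and $\ell$ are replaced by certain numbers $u_k$, a vector $x\in W$ and a linear form $y$ on $W$. We have to determine these.

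\emph{Two relations.} All jumps of $\Sigma_\vartheta e_0$ lie in $(-\pi/2,\pi/2)+2\pi\Z$. So $\Sigma_{\vartheta\pm}e_0$ is one and the same solution $f$ for $|\vartheta+\pi|<\pi/2$, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:sub}
\Sigma_{\vartheta\pm}e_k=T^kf\qquad\text{for }k\in\Z,\quad|\vartheta-(k\delta-\pi)|<\pi/2 .
\end{equation}
For $1\le k\le d-1$ this applies to $\vartheta=\vartheta_k$, because $\vartheta_k-(k\delta-\pi)=\pi/2-k\pi/d$. Let $\iota=\Sigma_{0+}|_W$. When the direction increases past $\vartheta$, the map $\Sigma$ drops by $\Sigma_{\vartheta-}-\Sigma_{\vartheta+}=\Sigma_{\vartheta+}(\St_\vartheta-1)$.

Let $\vartheta$ run from $-\pi$ to $\pi$. By \eqref{eq:sub}, the solution $\Sigma_\vartheta e_0=\mu^{-1}\Sigma_\vartheta e_d$ starts at $f$ and ends at $\mu^{-1}T^df$. On the way it drops by $u_kT^kf$ at each $\vartheta_k$, and by $\iota(x)$ at $0$. (If $\vartheta_k=0$, the two drops add.) Thus
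\begin{equation}\label{eq:rel1}
\iota(x)+u(T)f=0,\qquad u:=\mu^{-1}X^d+\sum_{k=1}^{d-1}u_kX^k-1.
\end{equation}
Next let $w\in W$, and let $\vartheta$ run from $0+$ to $\delta+$. The solution $\Sigma_\vartheta Mw$ starts at $\iota(Mw)$ and, by \eqref{eq:equiv}, ends at $T\iota(w)$. The only point of $\delta\Z-\pi$ in $(0,\delta]$ is $h\delta-\pi$, and by \eqref{eq:sub} the drop there is $-y(w)T^hf$. Thus
\begin{equation}\label{eq:rel2}
T\iota(w)-\iota(Mw)-y(w)T^hf=0 .
\end{equation}

\emph{The determinant.} Regard $V$ as a $\C[X]$-module with $X$ acting by $T$. The submodule generated by $f$ and $\iota(W)$ has finite dimension, so it is also stable under $T^{-1}$. By the description of the drops, it contains $\Sigma_{\vartheta+}e_0$ for $-\pi\le\vartheta<\pi$. Hence it contains $\Sigma_{0+}e_k=T^k\Sigma_{(-k\delta)+}e_0$ for $d$ consecutive integers $k$, and so it equals $\Sigma_{0+}\hV=V$. By \eqref{eq:rel2} and \eqref{eq:rel1}, the module $V$ is then a quotient of the cokernel of
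\[
P=\begin{pmatrix}X-M&x\\-X^hy&u\end{pmatrix}\quad\text{acting on }\C[X]\otimes(W\oplus\C).
\]
With $\varphi$ as in Lemma~\ref{lem:model} we have $\det P=u\chi_B+X^h\varphi(x)$. Since $h\le d$, this polynomial has degree $n$ and leading coefficient $\mu^{-1}$. By the Smith normal form, the cokernel has dimension $n$, and $X$ acts on it with characteristic polynomial $\mu\det P$. As $\dim V=n$, the cokernel is $V$, and
\[
\mu^{-1}\chi_A=u\,\chi_B+X^h\varphi(x).
\]
Comparison with \eqref{eq:division} gives $u=s$ and $\varphi(x)=r$. By non-resonance $r$ is coprime to $\chi_B$. So Lemma~\ref{lem:model} identifies $(W,M,x,y)$ with $(R,X,r,\ell)$.
\end{proof}

\subsection{Special cases}

\begin{corollary}
Let $\Lambda\subset\C$ be a subring which contains the coefficients of $\chi_A$ and $\chi_B$, and in which $\chi_A(0)$ and $\chi_B(0)$ are units. For non-resonant parameters and any $d$, the Stokes matrices and the formal monodromy have representatives in $\GL_n(\Lambda)$.
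\end{corollary}

\begin{proof}
The number $\mu$ is a unit of $\Lambda$, and $X$ is a unit of $\Lambda[X]/(\chi_B)$. Hence $r,s\in\Lambda[X]$. In the basis $1,X,\dots,X^{m-1},e_0,\dots,e_{d-1}$, the Stokes factors are unipotent with entries in $\Lambda$, and $\hT\in\GL_n(\Lambda)$.
\end{proof}

We can take $\Lambda=\R$ if both polynomials are real, and $\Lambda=\Z$ if both are products of cyclotomic polynomials. This recovers the statements on real and rational entries in \cite{Hien}. In the cyclotomic case with $d\ge2$, it gives $\GL_n(\Z)$ where \cite[\S7]{Hien} states $\GL_n(\Q)$.

\begin{remark}
The quantum differential equation of $\mathbb{P}^{n-1}$ has $m=0$ and all $\alpha_i=0$, so it is excluded by the hypotheses of \cite{Hien}. Theorem~\ref{thm:ramified} applies with $W=0$, and gives $s_k=(-1)^{k+1}\binom nk$. These are the binomial Stokes multipliers known from \cite{Guzzetti} and \cite{CMvdP}.
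\end{remark}

\end{document}
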